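\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\hS}{\widehat{S}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Scalar curvature measure of a Ricci flow]{On the scalar curvature measure of a Ricci flow coming out of a metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

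\begin{abstract}
We show that a compact Ricci flow with curvature $O(1/t)$ and a lower Ricci
curvature bound always has a limiting scalar curvature measure as $t \to 0$.
This removes the integrability assumption from a theorem of Lott. We also
compute the measure in terms of the initial metric space, which answers a
question of Lott.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 1.3]{Lott}, Lott used the Ricci flow to put a scalar
curvature measure on certain singular spaces. We write $R$ for the scalar
curvature and put $Q = R^2 - 2|\Ric|^2$. Manifolds are connected and have no
boundary.

\begin{theorem}[Lott] \label{lott}
Suppose that $g(t)$, $0 < t \le T$, is a Ricci flow on a compact $n$-manifold
$M$, and that for some $A, E \in \R$,
\begin{enumerate}
\item $|\Rm_{g(t)}| \le A/t$,
\item $\Ric_{g(t)} \ge E g(t)$, and
\item $\int_0^T \int_M |Q| \, \dvol_{g(t)} \, dt < \infty$.
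\end{enumerate}
Then as $t \to 0$, the measures $R_{g(t)} \dvol_{g(t)}$ have a weak-$\star$
limit $\mu_0$.
\end{theorem}

Assumptions (1) and (2) are the bounds that come with the usual constructions
of Ricci flows from singular spaces \cite{BCW,Simon12}. Assumption (3) is more
delicate. Near a codimension-two singularity of the initial space, $R^2$ has
size $t^{-2}$ on a set of volume comparable to $t$. Hence neither $R^2$ nor
$|\Ric|^2$ need be integrable, and in general $Q$ has no sign. Our first main
result is that (3) is nevertheless automatic. As $Q = 0$ on a surface, we take
$n \ge 3$.

\begin{theorem} \label{main1}
In every dimension $n \ge 3$, assumptions (1) and (2) of Theorem \ref{lott}
imply assumption (3). In particular, they imply that
$\mu_0 = \lim_{t \to 0} R_{g(t)} \dvol_{g(t)}$ exists in the weak-$\star$
topology.
\end{theorem}

We use the recent $L^1$-bound for the scalar curvature of noncollapsed
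manifolds. It is due to Xu \cite{Xu} for nonnegative Ricci curvature and to
Hu-Huang-Liu \cite{HHL} for a general lower bound, and is stated as Theorem
\ref{L1} below. It shows that the measures $R_{g(t)} \dvol_{g(t)}$ have
subsequential limits. Since $\frac{d}{dt} \int_M R = - \int_M Q$, it also gives
(3) when $Q \ge 0$, as in \cite[Corollary 4.10]{Lott}. In dimension three,
where the Ricci tensor determines the curvature, a space-time estimate of the
required kind appears in work of Qin \cite[Lemma 3.2]{Qin}.

The proof of Theorem \ref{main1} starts from an idea of Simon \cite{Simon15}.
In dimension four, he differentiated the integral of $|\Ric|^2/(R + \text{const.})$
and used the Gauss-Bonnet theorem to dispose of the full curvature tensor. We
give a form of this computation, in any dimension, whose good terms vanish
precisely on the curvature tensor of a surface times a flat factor. When
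$n \ge 5$, the Gauss-Bonnet integral is no longer topological, and the main
issue is to control its time derivative. Where $tR$ is small, this can be
absorbed by the good terms. Where $tR$ is not small, we show that it is a
divergence, up to terms that can be absorbed.

Under (1) and (2), the distance functions $d_t$ converge uniformly to a metric
$d_0$. We call $X = (M, d_0)$ the initial space. In a remark at the end of
\cite[Section 3]{Lott}, Lott asked whether $\mu_0$ is determined by $X$. Our
second main result says that it is. Let $\cH^k$ denote Hausdorff measure on
$X$, let $\omega_k$ be the volume of the unit ball in $\R^k$, and put
\[
V(x,r) = \frac{\cH^n(B(x,r))}{\omega_n r^n}, \qquad
\theta(x) = \lim_{r \to 0} V(x,r).
\]
The regular set of $X$ is $\cR = \{\theta = 1\}$ and the singular set is
$\cS = X - \cR$.

\begin{theorem} \label{main2}
With the assumptions of Theorem \ref{main1}:
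\begin{enumerate}
\item On $\cS$, we have $\mu_0 = 4\pi (1 - \theta) \, \cH^{n-2}$.
\item If $K \subset \cR$ is compact, and $B(K,a)$ is its $a$-neighborhood, then
\[
\mu_0(K) = \lim_{a \to 0} \, \limsup_{r \to 0} \, \frac{6(n+2)}{r^2}
\int_{B(K,a)} (1 - V(x,r)) \, d\cH^n(x).
\]
\end{enumerate}
In particular, an isometry between the initial spaces of two such flows sends
one scalar curvature measure to the other.
\end{theorem}

Lebedeva-Petrunin \cite{LP} showed that under a lower sectional curvature
bound, the scalar curvature measures of a noncollapsing sequence converge to a
measure that is determined by the limit space. There is a K\"ahler analog in
\cite[Theorem 16.1]{Kahler}. With just a lower Ricci curvature bound, the
statement is false. Hu-Huang-Liu \cite[Theorems D and E]{HHL} showed that the
limiting density on the singular set lies in
$[4\pi(1-\theta), 2\pi(\theta^{-1} - \theta)]$, and that all of these values
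can occur on a single limit space. Theorem \ref{main2} says that the Ricci
flow always selects the left endpoint. Its proof does not need any uniqueness
result for the flow. The idea of measuring scalar curvature by volume deficits,
as in part (2), occurs in \cite{KLP} and \cite{FHS}.

\section{Proof of Theorem \ref{main1}}

After rescaling and shortening the time interval, we can assume that $T = 1$
and $\Ric \ge -g$. The constants $C, c > 0$ can depend on the flow and can
change from line to line. We write $B_t$ and $\vol_t$ for balls and volume at
time $t$, put $B = B_0$, and usually omit $\dvol_t$ from integrals.

The distance distortion estimates \cite[Section 27]{KL} give
\begin{equation} \label{dist}
d_s - C(\sqrt{t} - \sqrt{s}) \le d_t \le e^{t-s} d_s, \qquad s \le t.
\end{equation}
Hence $d_0$ exists and induces the topology of $M$, and (\ref{dist}) also holds
for $s = 0$. The measure $e^{-nt} \dvol_t$ is nonincreasing in $t$. Volume
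comparison then gives $\vol_t(B_t(x,r)) \ge c r^n$ for $r \le 1$. Thus $X$ is a
noncollapsed Ricci limit space. By volume convergence \cite{CC}, we have
$\dvol_t \to \cH^n$, and so $\dvol_t \le e^{nt} \cH^n$. The metrics
$t^{-1} g(t)$ have a uniform lower injectivity radius bound and, by Shi's
estimates, uniform bounds on all derivatives of the curvature.

The next theorem is \cite[Theorem A and (1.4)]{HHL}. As noted there, a warped
product construction reduces it to the case of locally nonnegative Ricci
curvature, which is \cite[Theorem 1.1]{Xu}. It is the only result from the
recent preprints that our proofs use.

\begin{theorem} \label{L1}
If a complete manifold of dimension $n \ge 3$ has $\Ric \ge -g$, and
$\vol(B(x,r)) \ge v r^n$ for some $r \le 1$ and $v > 0$, then
$\int_{B(x,r)} (R + n) \le C(n,v) \, r^{n-2}$.
\end{theorem}

Put $\rho = R + 2n$. Then $\rho \ge n$ and $|\Ric| \le C \rho$, and for all
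$t, r > 0$,
\begin{equation} \label{morrey}
\int_{B_t(x,r)} \rho \le C r^{n-2}, \qquad \int_M \rho \le C.
\end{equation}

We will use two facts about noncollapsed Ricci limit spaces \cite{CC}.
\begin{enumerate}
\item[(C1)] If such spaces $(X_j, x_j)$ converge to $(X_\infty, x_\infty)$,
with uniform lower bounds on Ricci curvature and volume, and if $x_\infty$ is
regular, then $(r_j^{-1} X_j, x_j) \to \R^n$ whenever $r_j \to 0$.
\item[(C2)] A tangent cone that splits off $\R^{n-1}$ is $\R^n$. A tangent cone
that splits off $\R^{n-2}$ is the product of $\R^{n-2}$ with a flat cone over a
circle.
\end{enumerate}

Given $x_j \in M$ and $r_j \to 0$, a subsequence of
$(M, r_j^{-2} g(r_j^2 t), x_j)$ converges smoothly to a complete Ricci flow
$(M_\infty, g_\infty(t), x_\infty)$, $t \in (0,\infty)$, which we call a
blow-up. It has $\Ric \ge 0$, $|\Rm| \le A/t$ and Euclidean volume growth. It
satisfies (\ref{dist}) with $e^{t-s}$ replaced by $1$. Its initial space is the
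pointed limit of $(r_j^{-1} X, x_j)$.

\begin{lemma} \label{heat}
Consider either the given flow or a blow-up. If $f$ is $1$-Lipschitz for $d_0$
then there is a solution of $\partial_t v = \triangle v$ with
\[
|\nabla v| \le 1, \qquad |\nabla^2 v| \le C t^{-1/2}, \qquad
|v - f| \le C \sqrt{t}.
\]
\end{lemma}
\begin{proof}
For small $s > 0$, put $f_s(x) = \inf_y (f(y) + d_s(x,y))$. This is
$1$-Lipschitz for $d_s$, and $|f_s - f| \le C \sqrt{s}$ by (\ref{dist}). Solve
the heat equation with $v(s) = f_s$. Then
\begin{equation} \label{bochner}
(\partial_t - \triangle) |\nabla v|^2 = -2 |\nabla^2 v|^2, \qquad
(\partial_t - \triangle) |\nabla^2 v|^2 \le C |\Rm| \, |\nabla^2 v|^2.
\end{equation}
The first equation gives $|\nabla v| \le 1$. For $t' \ge s$ and a large
constant $C$, the function $(t - t') |\nabla^2 v|^2 + C |\nabla v|^2$ is a
subsolution on $[t', 2t']$. Hence $|\nabla^2 v| \le C (t-s)^{-1/2}$.
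Integrating the heat equation in time gives $|v - f_s| \le C \sqrt{t}$. Now
take a subsequential limit as $s \to 0$.
\end{proof}

The next lemma is due to Hochard \cite{Hochard}; see
\cite[Proposition B.1]{DSS}. We include a proof.

\begin{lemma} \label{split}
If the initial space of a blow-up is a metric product $\R^k \times Z$ then the
blow-up is the product of the static flow on $\R^k$ with a Ricci flow on $Z$.
\end{lemma}
\begin{proof}
Let $f$ be a linear function on $\R^k$ of norm one, and let $\gamma$ be a
$d_0$-line with $f(\gamma(a)) = a$. Take $v$ from Lemma \ref{heat}. Put
$z = v - f$ and $\phi = 1 - |\nabla v|^2 \ge 0$. Fix $t > 0$. Since $\gamma$ is
$1$-Lipschitz for $d_t$,
\begin{equation} \label{line}
\int_a^b \phi(\gamma(u), t) \, du \le
2 \int_a^b \big(1 - |\nabla v|(\gamma(u), t)\big) \, du \le
2 z(\gamma(a), t) - 2 z(\gamma(b), t).
\end{equation}
The right-hand side is bounded. So there are sequences $a_j \to -\infty$ and
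$b_j \to \infty$ along which $\phi(\gamma(\cdot), t)$ tends to zero. Pass to
pointed limits of the flow and of $\nabla v$, based at $\gamma(a_j)$. By
(\ref{bochner}) and the strong maximum principle, the limit of $\phi$ vanishes
up to time $t$. Hence $\nabla^2 v(\gamma(a_j), s) \to 0$ for all $s \le t$. By
dominated convergence,
$z(\gamma(a_j), t) = \int_0^t \triangle v(\gamma(a_j), s) \, ds \to 0$. The
same holds for $b_j$.

Now (\ref{line}) shows that $\phi(\cdot, t)$ vanishes on $\gamma$. The strong
maximum principle gives $\phi = 0$, so $\nabla^2 v = 0$ and $v = f$. Thus the
coordinate functions of $\R^k$ have parallel orthonormal gradients at all
times. These gradients lie in the kernel of $\Ric$, so they do not depend on
$t$. The lemma follows.
\end{proof}

Say that $(x,r)$ is $\xi$-split if, in $r^{-1} X$, the ball of radius $1/\xi$
around $x$ is within pointed Gromov-Hausdorff distance $\xi$ of a ball of that
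radius in $\R^{n-2} \times Z$, for some length space $Z$. The next lemma is a
consequence of the neck decomposition of Cheeger-Jiang-Naber, which is used
for a similar purpose in \cite{Qin}.

\begin{lemma} \label{carleson}
For every $\xi > 0$,
\[
\int_0^1 \cH^n \big( \{ x : (x,r) \text{ is not $\xi$-split} \} \big)
\, \frac{dr}{r^3} < \infty.
\]
\end{lemma}
\begin{proof}
A ball of radius $s$ is called $(k,\eta)$-symmetric if it is $\eta s$-close to
the $s$-ball around a vertex of a metric cone $\R^k \times C(Z)$. We apply
\cite[Theorem 2.12]{CJN} with $k = n-2$ to finitely many unit balls that cover
$X$. It says that for $\eta > 0$ and sufficiently small $\delta > 0$, the space
$X$ is covered, up to a set of finite $\cH^{n-2}$-measure, by countably many
sets $A_i \subset B(p_i, r_i)$ with $\sum_i r_i^{n-2} < \infty$, each of which
satisfies one of the following.
\begin{enumerate}
\item[(i)] The ball $B(p_i, 2r_i)$ is $(n-1, 2\eta)$-symmetric.
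\item[(ii)] There are a closed set $\cC \ni p_i$ and radii $r_y \ge 0$,
$y \in \cC$, with $d_0(x,y) > r_y$ for all $x \in A_i$. For
$r_y \le s \le r_i/\delta$, the ball $B(y,s)$ is $(n-2, \delta^2)$-symmetric.
If in addition $B(y, 2s) \subset B(p_i, 2r_i)$ then the image
$L_{y,s} \subset B(y,s)$ of the axis $\R^{n-2} \times \{\text{vertex}\}$ lies
in the $s/100$-neighborhood of $\cC$.
\end{enumerate}
(We have only listed those properties of a neck region that we need.)

We claim that for suitable $\eta, \delta, c > 0$, the pair $(x,r)$ is
$\xi$-split whenever $x \in A_i$ and $r \le c r_i$. Given the claim, the
integral in the lemma is at most
$C \sum_i r_i^n \int_{c r_i}^\infty r^{-3} \, dr < \infty$.

If the claim fails then there is a sequence of counterexamples with $\eta$,
$\delta$ and $r/r_i$ tending to zero. We pass to subsequences as needed. In
case (i), rescale by $r_i^{-1}$. By (C2), the points $x$ converge to a regular
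point, and (C1) gives a contradiction.

In case (ii), let $y \in \cC$ be a closest point to $x$. Put $h = d_0(x,y)$, so
$r_y < h < r_i$. If $h/r$ stays bounded then the symmetry of $B(y,s)$, with $s$
a large fixed multiple of $r$, gives a contradiction. Otherwise $r/h \to 0$.
Rescale by $h^{-1}$. By (C1), it suffices to show that $x$ converges to a
regular point. Put $(y',s) = (y, 4h)$ if $h \le r_i/20$, and
$(y',s) = (p_i, r_i)$ if not. In either case,
\[
x \in B(y',s), \qquad r_{y'} \le s \le 20h, \qquad
B(y', 2s) \subset B(p_i, 2r_i).
\]
The balls $B(y',2s)$ converge to a ball around a vertex of a cone. If the limit
of $x$ were singular then so would be the segment joining it to that vertex. By
(C2), this segment would lie in the limit of $L_{y',s}$. Then
$h \le (\frac{1}{100} + o(1)) s$, which is a contradiction.
\end{proof}

We now come to the main computation. Put $S = \Ric + 2g$, so that
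$\Tr S = \rho$. Put $\hS = S/\rho$, and let $s_1 \ge \ldots \ge s_n > 0$ be its
eigenvalues, whose sum is one. Our convention is that $R_{1212}$ is a sectional
curvature. Norms are tensor norms. Define
\begin{align*}
w &= (s_1 - s_2)^2 + s_3 + \ldots + s_n, \\
D_{ijkl} &= R_{ijkl} - 2\rho \, (\hS_{ik} \hS_{jl} - \hS_{il} \hS_{jk}), \\
\cD &= \rho |\nabla \hS|^2 + |D|^2 + \rho^2 w, \\
G &= |\Rm|^2 - 4 |\Ric|^2 + R^2.
\end{align*}
If $S$ is replaced by $\Ric$ then $\cD$ vanishes on the product of $\R^{n-2}$
with a positively curved surface. We will prove that
\begin{equation} \label{goal}
\int_0^1 \int_M \cD \, dt < \infty.
\end{equation}

\begin{lemma} \label{simon}
We have $|Q| \le C(\cD + \rho)$. There is a $c_0 = c_0(n) > 0$ such that
\[
\frac{d}{dt} \int_M \rho |\hS|^2 \le
- c_0 \int_M \cD + \frac12 \int_M G + C.
\]
\end{lemma}
\begin{proof}
Put $\sigma = \sum s_k^2$, $\tau = \sum s_k^4$ and
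$\Lambda = s_3 + \ldots + s_n$. Then $Q = (1 - 2\sigma) \rho^2 + O(\rho)$ and
$1 - 2\sigma = -(s_1 - s_2)^2 + O(\Lambda)$. This gives the first statement.

In an evolving orthonormal frame,
$(\partial_t - \triangle) S_{ik} = 2 R_{ijkl} R_{jl}$. Applying the chain rule
to $\rho \sigma = |S|^2/\Tr S$ gives
\[
(\partial_t - \triangle)(\rho \sigma) =
-2 \rho |\nabla \hS|^2 + 4 R_{ijkl} \hS_{ik} R_{jl} - 2 \sigma |\Ric|^2.
\]
Replacing $R_{jl}$ by $S_{jl}$ changes the middle term by
$8 \langle \hS, \Ric \rangle = O(\rho)$. Including the variation of the volume
form, we obtain
\[
\frac{d}{dt} \int_M \rho \sigma = \int_M \Big( -2 \rho |\nabla \hS|^2 +
4 \rho R_{ijkl} \hS_{ik} \hS_{jl} - (2\sigma^2 + \sigma) \rho^2 + O(\rho) \Big).
\]
From the definitions,
\begin{align*}
|D|^2 &= |\Rm|^2 - 8 \rho R_{ijkl} \hS_{ik} \hS_{jl} +
8 (\sigma^2 - \tau) \rho^2, \\
G &= |\Rm|^2 + (1 - 4\sigma) \rho^2 + O(\rho).
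\end{align*}
Hence, with $p = 4\tau - 2\sigma^2 - \sigma + \frac12$,
\[
\frac{d}{dt} \int_M \rho \sigma = \int_M \Big( -2 \rho |\nabla \hS|^2 -
\frac12 |D|^2 - p \rho^2 + \frac12 G + O(\rho) \Big).
\]
By (\ref{morrey}), it remains to show that $w \le C(n) p$. Using
$\sum s_k = 1$ and $\sigma \ge 1/n$, we have
\begin{align*}
p &= 4 \sum_k s_k (s_k - \sigma)^2 (s_k + 2\sigma) +
2 (\sigma - \tfrac12)^2 (2\sigma + 1) \\
&\ge \frac{2}{n} \Big( \sum_k s_k (s_k - \sigma)^2 + (\sigma - \tfrac12)^2 \Big)
= \frac{2}{n} \sum_k s_k (s_k - \tfrac12)^2.
\end{align*}
Since $s_k \le 1/3$ for $k \ge 3$, and $s_1 \ge 1/n$, this gives
$\Lambda + (s_1 - \frac12)^2 \le C(n) p$. Finally,
$s_1 - s_2 = 2(s_1 - \frac12) + \Lambda$.
\end{proof}

Let $\{e_k\}$ be an orthonormal eigenbasis of $\hS$, ordered as above, with
Ricci eigenvalues $\lambda_k = \rho s_k - 2$. For a unit vector $e$, let
$G(e^\perp)$ be the expression $G$ formed from the restriction of $\Rm$ to
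$e^\perp$. By the Lanczos-Lovelock formula \cite{Lovelock}, the gradient of the
functional $\int_M G$ is the symmetric tensor whose value on $(e,e)$ is
$\frac12 G(e^\perp)$. Therefore
\begin{equation} \label{lovelock}
\frac{d}{dt} \int_M G = - \int_M F, \qquad \text{where }
F = \sum_k \lambda_k \, G(e_k^\perp).
\end{equation}
If $n \le 4$ then $F = 0$.

Let $P$ be the span of $e_1$ and $e_2$, and put $N = P^\perp$. Let $\Rm_P$ and
$\Rm_N$ be the parts of $\Rm$ with all four indices in $P$ and in $N$,
respectively. Put $\Rm^\circ = \Rm - \Rm_P$.

\begin{lemma} \label{low}
We have $|\Rm^\circ|^2 \le C \cD$ and $|F| \le C_1 \rho (\cD + 1)$ for some
$C_1 = C_1(n)$.
\end{lemma}
\begin{proof}
Up to symmetries, the nonzero components of $\Rm - D$ are
$(\Rm - D)_{klkl} = 2 \rho s_k s_l$, $k \ne l$. Hence $|\Rm| \le |D| + C\rho$ and
$|\Rm^\circ| \le |D| + C \rho w \le C \sqrt{\cD}$.

If $k \le 2$ then $\Rm_P$ restricts to zero on $e_k^\perp$, so
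$|G(e_k^\perp)| \le C \cD$. If $k \ge 3$ then, because $G$ vanishes on $\Rm_P$,
\[
|G(e_k^\perp)| \le C |\Rm| \, |\Rm^\circ| \le C (\rho \sqrt{\cD} + \cD).
\]
We have $|\lambda_k| \le C\rho$ for all $k$, and
$|\lambda_k| \le \rho w + 2 \le C(\sqrt{\cD} + 1)$ for $k \ge 3$. The lemma
follows.
\end{proof}

Fix $\epsilon > 0$ with $C_1 \epsilon \le c_0/2$. Fix a smooth function
$\chi : \R \to [0,1]$ that vanishes on $(-\infty, \epsilon/2]$ and equals one
on $[\epsilon, \infty)$. By Lemma \ref{low} and (\ref{morrey}),
\begin{equation} \label{lowint}
\int_M t (1 - \chi(t\rho)) F \le \frac{c_0}{2} \int_M \cD + C.
\end{equation}
It remains to treat the set $\Omega_t = \{x : t\rho(x,t) \ge \epsilon/2\}$.
Given $\ell \ge 2$ and $\delta > 0$, let $\Omega_t'$ be the set of
$x \in \Omega_t$ such that $t^2 \cD \le \delta$ on $B_t(x, 2\ell \sqrt{t})$.

\begin{lemma} \label{good}
There is an $\epsilon' = \epsilon'(\ell) > 0$ such that $t\rho \ge \epsilon'$
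on $B_t(x, 2\ell\sqrt{t})$ whenever $x \in \Omega_t$. Also, for all $\ell$ and
$\delta$,
\[
\int_0^1 t^{-2} \vol_t(\Omega_t - \Omega_t') \, dt < \infty.
\]
\end{lemma}
\begin{proof}
Suppose that $x_j \in \Omega_{t_j}$ and $t_j \to 0$, and take a blow-up with
$r_j = \sqrt{t_j}$. It has $R(x_\infty, 1) > 0$. By the strong maximum
principle, $R(\cdot, 1) > 0$ everywhere. As $t\rho \ge nt$, this proves the
first statement.

If in addition $(x_j, \sqrt{t_j})$ is $\frac{1}{j}$-split then the initial
space of the blow-up splits off $\R^{n-2}$. By Lemma \ref{split},
$g_\infty(1)$ is the product of $\R^{n-2}$ with a positively curved surface.
Hence $t_j^2 \cD \to 0$ uniformly on $B_{t_j}(x_j, 2\ell\sqrt{t_j})$. It
follows that there is a $\xi > 0$ such that for small $t$, if $x \in \Omega_t$
and $(x, \sqrt{t})$ is $\xi$-split then $x \in \Omega_t'$. Now use
$\dvol_t \le e^n \cH^n$ and Lemma \ref{carleson}, with $t = r^2$.
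\end{proof}

\begin{lemma} \label{high}
There are a $t_1 > 0$ and a function $b \in L^1((0,t_1))$ such that for
$t \le t_1$,
\[
\int_M t \chi(t\rho) F \le \frac{c_0}{2} \int_M \cD + b(t).
\]
\end{lemma}
\begin{proof}
We will take $\ell$ to be large and then $\delta$ to be small in terms of
$\ell$. Fix $t \le t_1 = \ell^{-2}$. Until the last paragraph we work with the
metric $t^{-1} g(t)$, and we write $\rho$, $\cD$, $F$, $\Omega$, $\Omega'$ for
$t\rho$, $t^2 \cD$, $t^3 F$, $\Omega_t$, $\Omega_t'$. Then $S = \Ric + 2tg$,
and the geometry is uniformly bounded. Constants $C$ do not depend on $\ell$.
Constants $C'$, and those implicit in $O(\cdot)$, can depend on $\ell$. None of
them depend on $\delta$, $t$ or the point.

\smallskip
\emph{Step 1. A vector field.}
Where $s_2 > s_3$, the spaces $P$ and $N$ form smooth subbundles. We use local
orthonormal frames adapted to this splitting, with the index $i$ for $P$ and
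the indices $a,b,c,d$ for $N$. Repeated indices are summed over these ranges.
Define
\begin{align*}
\Gamma_{kia} &= \langle e_i, \nabla_{e_k} e_a \rangle, \qquad
U_{ic} = R_{ibcb}, \\
q &= 4 R_{iabc} R_{iabc} - 8 U_{ic} U_{ic}, \\
Y &= 8 \, (R_{iabc} \Gamma_{cia} + U_{ic} \Gamma_{cib} - U_{ib} \Gamma_{aia})
\, e_b.
\end{align*}
These are tensors, and $|\Gamma| \le C |\nabla \hS|$ where $s_2 - s_3 \ge 1/8$.
Let $\zeta$ be a smooth $O(n)$-invariant function of $\hS$ that is zero when
$s_2 - s_3 \le 1/8$ and one when $s_2 - s_3 \ge 1/4$. Then
\[
W = \tfrac12 \chi(\rho) \rho \, \zeta \, Y
\]
is a smooth vector field on $M$. The function $\chi(\rho) F - \dv W$ vanishes
off $\Omega$ and is bounded by $C$ in absolute value. We now estimate it at a
point $x \in \Omega'$. Put
\[
m = m(x) = \int_{B(x, 2\ell)} \cD \le C' \delta.
\]

\smallskip
\emph{Step 2. Interpolation.}
On $B(x, 2\ell)$ we have $\rho \ge \epsilon'$ and $\rho^2 w \le \delta$. So if
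$\delta$ is small then $\zeta = 1$ there, and each derivative of $\hS$ and of
the projection onto $P$ is $O(1)$. Write $S = S_P + S_N$. The $L^1$-norms of
$\Gamma$ and $\Rm^\circ$ on $B(x,2\ell)$ are $O(m^{1/2})$. Since
$|S_N| \le \rho w \le \cD/\epsilon'$, the $L^1$-norm of $S_N$ is $O(m)$. We
apply the Gagliardo-Nirenberg inequality, interpolating between the $L^1$-norm
and a $C^j$-norm with $j$ large. It shows that on $B(x,\ell)$, for
$0 \le k \le 2$,
\begin{equation} \label{interp}
\nabla^k \Gamma = O(m^{3/8}), \qquad \nabla^k \Rm^\circ = O(m^{3/8}), \qquad
\nabla^k S_N = O(m^{3/4}).
\end{equation}
The derivative of the projection onto $P$ is given by $\Gamma$. Consequently,
for $\Gamma$ and $\Rm^\circ$, taking one or two covariant derivatives commutes
with taking components along $P$ and $N$, up to errors that are $O(m^{3/4})$.
We will use this without further comment. We also note that a component of
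$\nabla^k \Rm_P$ vanishes if more than $k$ of its four curvature indices lie
in $N$.

\smallskip
\emph{Step 3. The divergence identity.}
At $x$, we have $|\Gamma| + |\Rm^\circ| \le C \sqrt{\cD}$ because
$\rho \ge \epsilon/2$. Write $f_1 \simeq f_2$ if, at $x$,
\[
|f_1 - f_2| \le C \big( |\Rm_N| + |\nabla \Rm_N| \big) \sqrt{\cD} +
C' (m^{9/8} + t).
\]
We claim that
\begin{equation} \label{div}
\chi(\rho) F \simeq \dv W.
\end{equation}

First consider the restriction of $\Rm$ to $N \oplus \R e_1$, and put
$H_{ab} = R_{1a1b}$. If $\Rm_N$ were zero then for this restriction, the three
quantities $|\Rm|^2$, $|\Ric|^2$ and $R$ would be
\[
4 R_{1abc} R_{1abc} + 4|H|^2, \qquad
|H|^2 + (\Tr H)^2 + 2 U_{1c} U_{1c}, \qquad 2 \Tr H.
\]
The terms involving $H$ cancel in $G$. The same applies to $N \oplus \R e_2$.
Thus in general
\[
|G(e_1^\perp) + G(e_2^\perp) - q| \le C |\Rm_N| \, |\Rm^\circ|.
\]
From (\ref{interp}), we have $\lambda_i = \rho/2 + O(m^{3/8} + t)$ and
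$G(e_i^\perp) = O(m^{3/4})$, while $\lambda_a = O(m^{3/4} + t)$ and
$G(e_a^\perp) = O(m^{3/8})$. Hence $F \simeq \frac12 \rho q$.

Next, the definition of curvature and the second Bianchi identity give
\begin{align}
R_{iabc} &= \nabla_b \Gamma_{cia} - \nabla_c \Gamma_{bia} + O(m^{3/4}),
\label{codazzi} \\
\nabla_b R_{iabc} + \nabla_a U_{ic} &= - \nabla_i (\Rm_N)_{abbc} + O(m^{3/4}).
\label{bianchi}
\end{align}
Tracing (\ref{bianchi}) over $a$ and $c$ gives
$|\nabla_b U_{ib}| \le C |\nabla \Rm_N| + O(m^{3/4})$. Now
\begin{align*}
\tfrac18 \dv Y \simeq {} &
(\nabla_b R_{iabc} + \nabla_a U_{ic}) \Gamma_{cia} -
(\nabla_b U_{ib}) \Gamma_{aia} \\
& + R_{iabc} \nabla_b \Gamma_{cia} +
U_{ic} (\nabla_a \Gamma_{cia} - \nabla_c \Gamma_{aia}).
\end{align*}
The first line on the right is $\simeq 0$. By (\ref{codazzi}), the second line
is $\simeq \frac12 R_{iabc} R_{iabc} - U_{ic} U_{ic}$. Thus $\dv Y \simeq q$.

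Finally, $\Ric$ is the sum of $R_{1212}$ times the projection onto $P$ and a
contraction of $\Rm^\circ$. So the contracted Bianchi identity and
(\ref{interp}) give $\nabla_a \rho = 2 (\dv \Ric)_a = O(m^{3/8})$. As $Y$ lies
in $N$ and is $O(m^{3/4})$, we obtain
$\dv W \simeq \frac12 \chi(\rho) \rho \dv Y$. This proves (\ref{div}).

\smallskip
\emph{Step 4. The tensor $\Rm_N$ is almost harmonic.}
By \cite[Lemma 7.2]{Hamilton},
\[
(\triangle \Rm)_{abcd} = \nabla_a \nabla_c S_{bd} - \nabla_a \nabla_d S_{bc} -
\nabla_b \nabla_c S_{ad} + \nabla_b \nabla_d S_{ac} + (\Rm * \Rm)_{abcd},
\]
where in each term of $\Rm * \Rm$, both factors carry at least one of the free
indices. These factors therefore only involve $\Rm^\circ$, and the quadratic
term is $O(m^{3/4})$. The contribution of $S_N$ is $O(m^{3/4})$ by
(\ref{interp}). The contribution of $S_P$ is $O(|\Gamma|^2)$, since both tensor
indices lie in $N$. On the left, $\Rm_P$ does not contribute. Hence
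\[
|\triangle \Rm_N| \le C' m^{3/4} \quad \text{on } B(x,\ell).
\]
By Kato's inequality, $\triangle |\Rm_N| \ge - C' m^{3/4}$ weakly. We have
$\Ric \ge -\ell^{-2} g$, $\vol(B(x,\ell)) \ge c\ell^n$ and
$\int_{B(x,\ell)} |\Rm_N|^2 \le Cm$. The mean value inequality then gives
$|\Rm_N| \le C \ell^{-n/2} m^{1/2} + C' m^{3/4}$ on $B(x, \ell/2)$. By the
interior gradient estimate on $B(x,1)$, the same bound holds for
$|\nabla \Rm_N|(x)$. We substitute this into (\ref{div}) and use Young's
inequality, along with $m \le C'\delta$. The result is
\begin{equation} \label{point}
|\chi(\rho) F - \dv W|(x) \le \ell^{-1} \cD(x) +
\big( C \ell^{1-n} + C' \delta^{1/8} \big) m(x) + C' t.
\end{equation}

\smallskip
\emph{Step 5. Integration.}
The first bound in (\ref{morrey}) is scale invariant. It gives
$\vol(\Omega \cap B(y, 2\ell)) \le C \ell^{n-2}$ for every $y$. By Fubini's
theorem, $\int_{\Omega'} m \le C \ell^{n-2} \int_M \cD$. We integrate
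(\ref{point}) over $\Omega'$, use the bound from Step 1 on $\Omega - \Omega'$,
and use $\int_M \dv W = 0$. In terms of the original metric $g(t)$, this gives
\[
\int_M t \chi(t\rho) F \le \big( C \ell^{-1} + C' \delta^{1/8} \big) \int_M \cD
+ C' t^{-1} \vol_t(\Omega_t) + C t^{-2} \vol_t(\Omega_t - \Omega_t').
\]
Choose $\ell$ and then $\delta$ so that the first coefficient is at most
$c_0/2$. The second term is bounded, by (\ref{morrey}). The third term is
integrable in $t$, by Lemma \ref{good}.
\end{proof}

We now prove Theorem \ref{main1}. Given $s \in (0, t_1)$, equation
(\ref{lovelock}) gives
\[
\int_s^{t_1} \int_M G \, dt = t_1 \int_M G(t_1) - s \int_M G(s) +
\int_s^{t_1} \int_M tF \, dt.
\]
At time $s$ we have $-sG \le 4 s |\Ric|^2 \le C\rho$. So by (\ref{morrey}),
(\ref{lowint}) and Lemma \ref{high},
\[
\int_s^{t_1} \int_M G \, dt \le c_0 \int_s^{t_1} \int_M \cD \, dt + C,
\]
with $C$ independent of $s$. Integrating the inequality of Lemma \ref{simon},
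and using $0 \le \int_M \rho |\hS|^2 \le C$, we obtain
\[
c_0 \int_s^{t_1} \int_M \cD \, dt \le
\frac{c_0}{2} \int_s^{t_1} \int_M \cD \, dt + C.
\]
This proves (\ref{goal}). As $|Q| \le C(\cD + \rho)$, assumption (3) holds. The
existence of $\mu_0$ now follows from Theorem \ref{lott}.

\section{Proof of Theorem \ref{main2}}

The formulas in the theorem are compatible with rescaling, so we keep the
normalizations of Section 2. Put $\mu_t = R_{g(t)} \dvol_t$. From
(\ref{morrey}), the limit satisfies
\begin{equation} \label{mu0}
\mu_0 \ge -n \cH^n, \qquad |\mu_0|(B(x,r)) \le C r^{n-2}.
\end{equation}
For a smooth function $\phi$ on $M \times (0,1]$, the evolution equation of
$R$ gives
\begin{equation} \label{evol}
\frac{d}{dt} \mu_t(\phi) = \mu_t \big( (\partial_t + \triangle) \phi \big) -
\int_M \phi \, Q.
\end{equation}

The singular set is the union of the compact sets
$\cS_k = \{\theta \le 1 - 1/k\}$. By (C1) and (C2), each $\cS_k$ lies in one of
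the quantitative strata $S^{n-2}_\eta$ of \cite{CJN}. Hence by
\cite[Theorem 1.9]{CJN}, it is $(n-2)$-rectifiable with finite
$\cH^{n-2}$-measure, and at $\cH^{n-2}$-almost all of its points, every tangent
cone splits off $\R^{n-2}$.

\begin{lemma} \label{density}
For $\cH^{n-2}$-almost every $x \in \cS$,
\[
\lim_{r \to 0} \frac{\mu_0(B(x,r))}{\omega_{n-2} r^{n-2}} = 4\pi(1 - \theta(x)).
\]
\end{lemma}
\begin{proof}
Put $e(x,r) = r^{2-n} \int_0^{r^2} \int_{B(x,r)} |Q| \, dt$. Given
$\lambda, a > 0$, the Vitali covering lemma gives a cover of
$\{x : \limsup_{r \to 0} e(x,r) > \lambda\}$ by balls of radii $5r_j \le 5a$
with
\[
\sum_j r_j^{n-2} \le \lambda^{-1} \int_0^{a^2} \int_M |Q| \, dt.
\]
By Theorem \ref{main1}, the right-hand side tends to zero with $a$. So we can
assume that $\lim_{r \to 0} e(x,r) = 0$, and that every tangent cone at $x$
splits off $\R^{n-2}$.

Let $\psi : \R \to [0,1]$ be smooth, equal to one on $(-\infty, 1/2]$ and zero
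on $[2,\infty)$. Put $f_r = \psi(d_0(x,\cdot)/r)$. Apply Lemma \ref{heat} to
$d_0(x,\cdot)$, and put $\phi = \psi(v/r)$. If $\tau > 0$ is small and
$t \le \tau r^2$ then $\phi(t)$ is supported in $B(x,3r)$, and
\[
|\phi - f_r| \le C \sqrt{t}/r, \qquad
|(\partial_t + \triangle) \phi| \le C/(r\sqrt{t}),
\]
where $C$ now depends on $\psi$. From (\ref{evol}) and (\ref{morrey}),
\begin{equation} \label{local}
r^{2-n} \, |\mu_{\tau r^2}(f_r) - \mu_0(f_r)| \le C \sqrt{\tau} + C e(x, 3r).
\end{equation}

Take a blow-up at $x$ along any sequence $r_j \to 0$. By (C2) and Lemma
\ref{split}, it is the product of $\R^{n-2}$ with a flow $h(\tau)$ of complete
nonnegatively curved surfaces. As $\tau \to 0$, their distance functions
converge uniformly to that of the flat cone of angle $2\pi\theta(x)$. By the
classical convergence theorem for curvature measures of surfaces
\cite[Chapter VII]{AZ} (see also \cite{LP}), the measures
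$R_{h(\tau)} \dvol_{h(\tau)}$ converge weakly to a point mass
$4\pi(1 - \theta(x))$ at the vertex. Hence
\[
\lim_{\tau \to 0} \lim_{j \to \infty} r_j^{2-n} \mu_{\tau r_j^2}(f_{r_j}) =
4\pi(1 - \theta(x)) \int_{\R^{n-2}} \psi(|y|) \, dy.
\]
By (\ref{local}), this is also the limit of $r^{2-n} \mu_0(f_r)$ as $r \to 0$.
Now approximate the characteristic function of $(-\infty, 1)$ from above and
below by functions $\psi$, and use the first inequality in (\ref{mu0}).
\end{proof}

By (\ref{mu0}), the restriction of $\mu_0$ to $\cS_k$ has a bounded density
with respect to $\cH^{n-2}$. By the density theorem for rectifiable sets in
metric spaces \cite[Theorem 5.4]{AK}, and the standard fact that the part of
$|\mu_0|$ off $\cS_k$ has zero $(n-2)$-density almost everywhere on $\cS_k$,
this density is the limit in Lemma \ref{density}. This proves part (1) of the
theorem.

For part (2), given $r \le 1$ and $t \in [0,1]$, define a signed measure by
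\[
\nu_{r,t} = \frac{6(n+2)}{r^2} \left( 1 -
\frac{\vol_t(B_t(\cdot, r))}{\omega_n r^n} \right) \dvol_t,
\]
where $\dvol_0 = \cH^n$. We will compare $\nu_{r,0}$ with $\nu_{r,t}$, and
$\nu_{r,t}$ with $\mu_t$, when $t$ is a small multiple of $r^2$.

\begin{lemma} \label{time}
If $f \in C(M)$ and $|f| \le 1$ then
$|\nu_{r,t}(f) - \nu_{r,0}(f)| \le C t/r^2$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a smooth nonincreasing function on $[0,\infty)$ that is one
near $0$ and vanishes on $[r,\infty)$. Put
\[
I(t) = \int_M f(x) \left( \omega_n r^n - \int_M \kappa(d_t(x,y)) \,
\dvol_t(y) \right) \dvol_t(x).
\]
This is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$. The derivatives
of the volume forms contribute at most $C r^n \int_M |R|$ to $|I'(t)|$.

For almost every $(x,y)$, the quantity $|\partial_t d_t(x,y)|$ is at most the
integral of $|\Ric|$ over the minimizing geodesic from $x$ to $y$. Write
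$y = \gamma_\xi(u)$, where $\xi$ lies in the unit tangent bundle $SM$ and
$\pi(\xi) = x$. The Jacobian of these polar coordinates is at most
$C u^{n-1}$. As the geodesic flow preserves the Liouville measure $d\xi$, the
remaining contribution to $|I'(t)|$ is at most
\[
C \int_0^r |\kappa'(u)| u^{n-1} \int_0^u \int_{SM}
|\Ric|(\gamma_\xi(u')) \, d\xi \, du' \, du \le C r^n \int_M |\Ric|.
\]
Thus $|I(t) - I(0)| \le C r^n t$, with $C$ independent of $\kappa$. Now let
$\kappa$ increase to the characteristic function of $[0,r)$.
\end{proof}

Let $K \subset \cR$ be compact. For $a > 0$, choose a continuous function
$f_a : M \to [0,1]$ that is one on $B(K,a)$ and vanishes outside of $B(K,2a)$.

\begin{lemma} \label{regular}
We have
$\lim_{a \to 0} \limsup_{r \to 0} |\nu_{r,0}(f_a) - \mu_0(f_a)| = 0$.
\end{lemma}
\begin{proof}
Fix small numbers $\alpha, \beta > 0$. We claim that if $a$ and $r$ are
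sufficiently small, $t \in [\alpha r^2, 2\alpha r^2]$ and $x \in B(K,3a)$, then
$r^2 |\Rm|(x,t) \le \beta$ and the injectivity radius of $g(t)$ at $x$ is
greater than $r$. If not, there are counterexamples with $r_j \to 0$ and
$x_j \to x \in K$. By (C1), the corresponding blow-up has initial space $\R^n$.
By Lemma \ref{split} it is the static Euclidean flow, which is a contradiction.

Fix such an $a$. For small $r$, choose $t = t(r) \in [\alpha r^2, 2\alpha r^2]$
to minimize $\int_M |D|^2$. From (\ref{goal}),
\begin{equation} \label{slice}
r^2 \int_M |D|^2(t) \le \alpha^{-1} \int_0^{2\alpha r^2} \int_M \cD \, dt'
\longrightarrow 0 \quad \text{as } r \to 0.
\end{equation}

We now work with $g(t)$. Let $\gamma = \gamma_\xi$ be a unit speed geodesic that
starts in the support of $f_a$. By (\ref{dist}), the segment $\gamma([0,r])$
has $d_0$-diameter $O(r)$, so it lies in $B(K,3a)$. Write the shape operator of
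the distance spheres along $\gamma$ as $u^{-1} \mathrm{Id} + \mathcal{E}(u)$.
The Riccati equation is
\[
(u^2 \mathcal{E})' = -u^2 \big( \mathcal{E}^2 + R(\cdot, \gamma') \gamma' \big).
\]
As $\beta$ is small, Rauch comparison and Gronwall's inequality give
$|\mathcal{E}| \le C \int_0^r |\Rm| \, du$. The Jacobian $J$ of polar
coordinates satisfies
\[
\log \frac{J(s)}{s^{n-1}} = \int_0^s \Tr \mathcal{E} \, du =
- \int_0^s \frac{u(s-u)}{s} \big( \Ric(\gamma', \gamma') + |\mathcal{E}|^2 \big)
\, du.
\]
Hence for $s \le r$,
\[
\left| s^{n-1} - J(s) - s^{n-2} \int_0^s u(s-u) \Ric(\gamma', \gamma') \, du
\right| \le C r^{n+2} \int_0^r |\Rm|^2 \, du.
\]
We multiply by $f_a(\pi(\xi))$ and integrate over $\xi \in SM$ and
$s \in [0,r]$. By the invariance of the Liouville measure, the uniform
continuity of $f_a$ and (\ref{morrey}), as $r \to 0$ we have
\[
\int_{SM} f_a(\pi(\xi)) \Ric(\gamma_\xi'(u), \gamma_\xi'(u)) \, d\xi =
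\omega_n \mu_t(f_a) + o(1),
\]
uniformly in $u \le r$. Since
$\int_0^r s^{n-2} \int_0^s u(s-u) \, du \, ds = r^{n+2}/(6(n+2))$, we obtain
\[
|\nu_{r,t}(f_a) - \mu_t(f_a)| \le o(1) + C r^2 \int_{B(K,3a)} |\Rm|^2.
\]
On $B(K,3a)$ we have $|\Rm|^2 \le 2|D|^2 + C\rho^2$ and
$r^2 \rho \le C(\beta + r^2)$. By (\ref{slice}) and (\ref{morrey}), the
right-hand side is at most $C\beta + o(1)$. Using Lemma \ref{time} and the
convergence $\mu_t \to \mu_0$, we conclude that
\[
\limsup_{r \to 0} |\nu_{r,0}(f_a) - \mu_0(f_a)| \le C(\alpha + \beta).
\]
As $C$ does not depend on $a$, $\alpha$ or $\beta$, the lemma follows.
\end{proof}

Volume comparison gives $\nu_{r,0} \ge -C\cH^n$. Hence
\[
\nu_{r,0}(f_{a/2}) - C \cH^n(B(K,a) - K) \le \nu_{r,0}(B(K,a)) \le
\nu_{r,0}(f_a) + C \cH^n(B(K,2a) - K).
\]
As $a \to 0$, the error terms tend to zero and $\mu_0(f_a) \to \mu_0(K)$. Part
(2) now follows from Lemma \ref{regular}. By inner regularity, parts (1) and
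(2) determine $\mu_0$ in terms of $X$. This proves Theorem \ref{main2}.

\begin{example}
Let $X$ be a compact noncollapsed limit of $n$-manifolds for which
$\Rm + \mathrm{I}$ is weakly $\mathrm{PIC}_1$, where $\mathrm{I}$ is the
curvature operator of the unit sphere. Up to scaling, this includes the spaces
in \cite[Theorem 1.4]{Lott} and all compact noncollapsed three-dimensional
Ricci limit spaces. By \cite{BCW,Simon12}, the space $X$ is the initial space
of a Ricci flow that satisfies assumptions (1) and (2) of Theorem \ref{lott}.
Every such flow has a limiting scalar curvature measure. The measure does not
depend on the flow, or on the approximating sequence used to construct it.
\end{example}

\begin{remark}
Theorem \ref{main2} makes no assertion about the scalar curvature measures of
the approximating manifolds themselves. By \cite[Theorem E]{HHL}, they need not
converge to $\mu_0$, already in dimension three.
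\end{remark}

\end{document}
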